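\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\hj}{\hat\jmath}
\newcommand{\hk}{\hat k}

\title[Uniqueness of minimal hypersurfaces of type $S^1\times M$]{Uniqueness of the minimal hypersurfaces of type $S^1\times M$ generated by isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Wei showed that every isoparametric hypersurface $M\subset\mathbb S^n$ generates a closed embedded minimal hypersurface of type $S^1\times M$ in $\mathbb S^{n+1}$. We prove that it generates exactly one, whenever $M$ has at least two distinct principal curvatures. No reflection symmetry or convexity is assumed, and the multiplicities are arbitrary. In particular, the minimal hypertori of Carlotto and Schulz are unique in their equivariant class, as those authors predicted.
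\end{abstract}
\maketitle

\section{Introduction}

In $\mathbb S^3$, an embedded minimal sphere is an equator \cite{Al} and an embedded minimal torus is a Clifford torus \cite{Br}. In higher dimensions topology alone is less restrictive: Hsiang \cite{Hs} found infinitely many embedded minimal hyperspheres in $\mathbb S^4$, all with the same symmetry group. Thus uniqueness can fail even when both the topology and the symmetry are prescribed.

Isoparametric foliations provide a large supply of symmetry classes, including inhomogeneous ones. Let $M\subset\mathbb S^n$ be a closed connected isoparametric hypersurface. Its parallel hypersurfaces and its two focal submanifolds are the \emph{leaves} of a foliation of $\mathbb S^n$. A \emph{homothetic copy} of a leaf $L$ is a set
\[
\{(\sqrt{1-z^2}\,p,\;z):p\in L\}\subset\mathbb S^{n+1},\qquad |z|\le1 .
\]
We say that a hypersurface of $\mathbb S^{n+1}$ is \emph{generated by $M$} if it is a union of such sets. Lai and Wei \cite[Theorem 1.1]{LW} proved that every $M$ generates at least one closed embedded minimal hypersurface of topological type $S^1\times M$.

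Their shooting argument does not say how many there are. For $M=S^m\times S^m$, Carlotto and Schulz \cite[Section 3]{CS} predicted from numerical evidence that there is only one. We prove this for all isoparametric foliations.

\begin{theorem}\label{main}
Let $M\subset\mathbb S^n$ be an isoparametric hypersurface with $g\ge2$ distinct principal curvatures. Then $M$ generates exactly one closed embedded minimal hypersurface of $\mathbb S^{n+1}$ that is homeomorphic to $S^1\times M$. This hypersurface is invariant under $z\mapsto-z$ and lies in the slab $|z|<1/\sqrt n$.
\end{theorem}

For $g=1$ the hypersurfaces in question are rotational, and they are Clifford products by a theorem of Otsuki \cite{Ot}; see also \cite{LiW}. So uniqueness up to congruence holds for every $M$.

\begin{corollary}\label{cor}
For all $m_1,m_2\ge1$, the sphere $\mathbb S^{m_1+m_2+2}$ contains exactly one embedded minimal $S^1\times S^{m_1}\times S^{m_2}$ invariant under the standard action of $O(m_1+1)\times O(m_2+1)$. Every embedded minimal $3$-torus in $\mathbb S^4$ that is invariant under a two-dimensional torus of rotations is congruent to the Carlotto--Schulz hypertorus.
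\end{corollary}

The second assertion is Conjecture 3.7 of \cite{CS} under a symmetry assumption. We do not prove that conjecture in general.

The proof is inspired by the recent solution of the uniqueness problem for Angenent's self-shrinking torus, due to Duan \cite{Du} in $\mathbb R^3$ and to Perdomo and Wei \cite{PW} in all dimensions. The reflection-symmetric case is also treated by Peng \cite{Pe}, who credits its first proof to Y.~Liu. From \cite{Pe,PW} we take the plan of intersecting two monotone shooting curves inside a strip given by an a priori width bound. Lemma \ref{sym} adapts the reflection argument of \cite[Section 2]{PW}, and the functions $J$ and $q$ of Section \ref{prep} are spherical versions of functions used in that paper. Lemma \ref{two} follows the idea of Ros's two-piece property \cite{Ro}. The arguments for shrinkers rely on the round sphere and on polar coordinates, which have no counterpart here when $g\ge3$. The main new steps are the proof of convexity (Lemma \ref{convex}) and the barrier for the linearized equation (Section \ref{third}).

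\begin{remark}
Existence was first proved for $M=S^m\times S^m$ in \cite{CS} and for $M=S^{m_1}\times S^{m_2}$ in \cite{FT1}. For further constructions from isoparametric foliations see \cite{FT2,Zh}. A uniqueness theorem for invariant minimal hyperspheres, rather than hypertori, is proved in \cite{CLW}.
\end{remark}

\section{Preliminaries}

From now on $g\ge2$. By M\"unzner \cite{Mu}, $g\in\{2,3,4,6\}$, the multiplicities alternate between two values $m_1,m_2$, and
\[
N:=n-1=\tfrac g2(m_1+m_2).
\]
Moreover $m_1=m_2$ if $g=3$ \cite{Mu} or $g=6$ \cite{Ab}. The leaves are $M_\theta$, $0\le\theta\le\pi/g$, where $\theta$ is the distance from the focal submanifold $M_0$ of codimension $m_1+1$.

To a point $(\xi,\theta)$ of the strip $D=\mathbb R\times(0,\pi/g)$ we associate the copy of $M_\theta$ at height $z=\tanh\xi$. The volume of the hypersurface generated by a curve in $D$ is a constant multiple of its length in the metric
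\begin{equation}\label{metric}
e^{2b}\sech^{2n}\!\xi\,(d\xi^2+d\theta^2),\qquad e^{b(\theta)}=\sin^{m_1}\tfrac{g\theta}2\,\cos^{m_2}\tfrac{g\theta}2 .
\end{equation}
The hypersurface is minimal if and only if the curve is a geodesic \cite[Section 2]{LW}. Let a dot denote differentiation with respect to Euclidean arclength, let $\alpha$ be the tangent angle, and write
\[
s=\sin\alpha,\qquad c=\cos\alpha,\qquad t=\cot\alpha,\qquad h=\tanh\xi .
\]
The geodesic equation is
\begin{equation}\label{ode}
\dot\xi=c,\qquad \dot\theta=s,\qquad \dot\alpha=\kappa:=A(\xi)\,s-B(\theta)\,c,
\end{equation}
where
\[
A=nh,\qquad B=-b'=m_2\varpi-m_1\omega,\qquad \omega=\tfrac g2\cot\tfrac{g\theta}2,\qquad\varpi=\tfrac g2\tan\tfrac{g\theta}2 .
\]
Primes on $A$ and $B$ denote derivatives with respect to their own variables. Put $\mu=\omega-\varpi=g\cot g\theta$, so that $\mu'=-\mu^2-g^2$. Direct computation gives
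\begin{equation}\label{Bp}
B'=gN-\mu B=\tfrac g2N+m_1\omega^2+m_2\varpi^2=\tfrac g2N+\frac{B^2+m_1m_2(\mu^2+g^2)}{m_1+m_2}.
\end{equation}
If $m_1=m_2$, this reads $B'=gN+B^2/m_1$. Since $\omega^2+\varpi^2=\mu^2+g^2/2$, we obtain
\begin{equation}\label{Bineq}
B'>n\ge A',\qquad S:=B'-N-\frac{B^2}N>0,\qquad B'\ge2n\ \text{ if }g\ge3 .
\end{equation}

Let $\theta^*$ be the zero of $B$. The \emph{axis} $\xi=0$ and the line $\theta=\theta^*$ are geodesics, so all other geodesics meet them transversally. At a critical point of $\xi$ we have $\ddot\xi=-A$, and at a critical point of $\theta$ we have $\ddot\theta=-B$. On a closed geodesic these critical points are therefore nondegenerate. Local maxima of $\xi$ lie in $\xi>0$ and local minima in $\xi<0$; local maxima of $\theta$ lie in $\theta>\theta^*$ and local minima in $\theta<\theta^*$.

The reflection $\xi\mapsto-\xi$ preserves geodesics. The reflection $\theta\mapsto\pi/g-\theta$, which we call the \emph{flip}, interchanges $m_1$ and $m_2$ and changes the signs of $B$ and $\mu$.

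We end this section with two elementary lemmas.

\begin{lemma}\label{top}
A closed embedded minimal hypersurface $\Sigma$ that is generated by $M$ and homeomorphic to $S^1\times M$ corresponds to a simple closed geodesic in $D$.
\end{lemma}

\begin{proof}
Suppose $\Sigma$ contains a pole $z=\pm1$. Its tangent hyperplane there cuts out a great hypersphere of $\mathbb S^n$ that is a union of leaves. This hypersphere must be a regular leaf, which is impossible for $g\ge2$.

Suppose $\Sigma$ contains a copy $F$ of a focal submanifold. A normal slice to $F$ is modelled on $\mathbb R^{m_i+1}\times\mathbb R$, and $\Sigma$ meets it in a smooth $O(m_i+1)$-invariant hypersurface through the origin. This is a graph over $\mathbb R^{m_i+1}$, so near $F$ the hypersurface $\Sigma$ is a disc bundle over $F$. Hence the profile of $\Sigma$ is an arc, and $\Sigma$ is the union of two disc bundles over focal submanifolds. The total $\mathbb Z_2$-Betti number is $g$ for each focal submanifold and $2g$ for $M$ \cite{Mu}. By the Thom isomorphism it is at most $2g$ for $\Sigma$, whereas it is $4g$ for $S^1\times M$.

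So $\Sigma$ consists of copies of regular leaves, and its profile is a compact connected curve in $D$ without boundary.
\end{proof}

A \emph{quarter arc} is a solution of \eqref{ode} on a compact interval, with $\alpha=0$ at the initial point, $\alpha=\pi/2$ at the endpoint, and $0<\alpha<\pi/2$ in between.

\begin{lemma}\label{quarter}
On a quarter arc $\kappa>0$, and the endpoint lies in $\xi>0$.
\end{lemma}

\begin{proof}
At the endpoint $\kappa=A\ge0$, and $A\ne0$ because the arc is not tangent to the axis. Differentiating \eqref{ode} gives
\[
(e^b\sech^n\!\xi\;\kappa)^{\textstyle\cdot}=-e^b\sech^n\!\xi\,(B'-A')\,sc\le0 .\qedhere
\]
\end{proof}

\section{Uniqueness of periodic curves}

Consider the solution of \eqref{ode} with initial value $(\xi,\theta,\alpha)=(0,\delta,0)$. If it begins with a quarter arc, denote the endpoint of that arc by $(\xi_e(\delta),\theta_e(\delta))$. By Lemma \ref{quarter}, such $\delta$ form an open subset of $(0,\theta^*)$ on which $\xi_e$ and $\theta_e$ are smooth.

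\begin{definition}
Such a value $\delta$, and its quarter arc, are \emph{admissible} if $n\tanh^2\xi_e\le1$ and, in the case $m_1=m_2$, also $\theta_e\le\theta^*$.
\end{definition}

\begin{proposition}\label{prop}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item Every simple closed geodesic is strictly convex in the $(\xi,\theta)$-plane and symmetric about the axis. If $m_1=m_2$, its rightmost point lies on $\theta=\theta^*$.
\item If a quarter arc starts on the axis and $\theta_e\le\theta^*$, then $n\tanh^2\xi_e<1$.
\item If $\delta$ is admissible, then $\xi_e'(\delta)>0$ and $\theta_e'(\delta)>0$.
\end{enumerate}
\end{proposition}

The three items are proved in Sections \ref{first}, \ref{second} and \ref{third}. We first deduce the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Existence is \cite[Theorem 1.1]{LW}. By Lemma \ref{top}, we must show that there is at most one simple closed geodesic.

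We claim that the admissible values form an interval. Let $\delta$ be admissible, and let $\delta_-$ be the infimum of those $\delta'$ for which all of $[\delta',\delta]$ is admissible. By (iii), $\delta_-<\delta$. Suppose $\delta_->0$. Again by (iii), the quarter arcs with parameters in $(\delta_-,\delta]$ lie in $[0,\xi_e(\delta)]\times[\delta_-,\theta_e(\delta)]$. They are monotone, so their lengths are bounded. Hence the solution with parameter $\delta_-$ also begins with a quarter arc, and $\delta_-$ is admissible by continuity. By (iii), slightly smaller values are then admissible too, a contradiction. So all of $(0,\delta]$ is admissible, which proves the claim.

Consequently, the endpoints of the admissible arcs form the graph $\Gamma_-$ of a strictly increasing function of $\xi$. Applying this to the flipped system and flipping back, we obtain the graph $\Gamma_+$ of a strictly decreasing function of $\xi$. The two graphs have at most one common point.

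Now let $\gamma$ be a simple closed geodesic. By (i), its right half consists of a quarter arc and a flipped quarter arc, both starting on the axis and ending at the rightmost point $R$. Item (ii) applies to at least one of the two, so $n\tanh^2\xi<1$ at $R$. In view of (i), both arcs are admissible, and $R\in\Gamma_-\cap\Gamma_+$. This determines $R$, and $\gamma$ is the geodesic through $R$ with vertical tangent. The symmetry and the bound on $z$ have been obtained along the way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The orbits of $O(m_1+1)\times O(m_2+1)$ are the homothetic copies of the leaves associated with $S^{m_1}\times S^{m_2}$. A two-dimensional torus in $SO(5)$ is maximal, hence conjugate to $SO(2)\times SO(2)$, which has the same orbits as $O(2)\times O(2)$.
\end{proof}

\section{Preparations for Proposition \ref{prop}}\label{prep}

On a quarter arc with its endpoint removed, put
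\[
j=A\tan\alpha,\qquad k=\kappa/c=j-B>0 .
\]
Then $k\to+\infty$ at the endpoint. With $\theta$ as parameter,
\begin{equation}\label{jk}
j_\theta=A'+\frac{jk}{s^2},\qquad k_\theta=A'-B'+\frac{jk}{s^2}.
\end{equation}
We also set $V=e^b\sech^N\!\xi$ and $J=V(s-h\kappa)$. From \eqref{ode},
\begin{equation}\label{J}
\dot J=Vs\,\bigl[(B'-N-A')\,hc-Bs\bigr].
\end{equation}
For $g\ge3$, \eqref{Bineq} gives $B'-N-A'>0$.

For $g=2$ we write $\tau=\tan\theta$ and
\[
h_1=s/\tau-hc,\qquad h_2=-s\tau-hc .
\]

\begin{lemma}\label{g2}
Let $g=2$. On a quarter arc that starts in $\xi\le0$ we have $k>\tan\theta$. If the arc starts on the axis, then $k\sin\theta$ is increasing, and $h_1>0$ after the initial point.
\end{lemma}

\begin{proof}
Let $q=(k-\tau)\sin\theta\cos\theta$. Since $k>0$, we have $q>-1$. Put
\[
U_1=(1+q)(m_1-q),\qquad U_2=q(m_2+1+q),\qquad \Theta=\frac{c^2}{n\sin^2\theta\cos^2\theta}.
\]
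The definition of $k$ gives
\[
m_1-q=n\sin\theta\cos\theta\,(\tau-h\tan\alpha),\qquad m_2+1+q=n\sin\theta\cos\theta\,(\tau^{-1}+h\tan\alpha).
\]
Using these identities and \eqref{ode}, we find
\begin{equation}\label{qsys}
\begin{gathered}
\dot q=-U_1h_1-U_2h_2,\\
\dot h_1=\Theta U_2+h_1(h_2-h_1-hc),\qquad \dot h_2=-\Theta U_1+h_2(h_1-h_2-hc).
\end{gathered}
\end{equation}
Differentiate the first equation. The terms containing $\Theta$ cancel, and we obtain
\begin{equation}\label{qq}
\ddot q+\Xi\,\dot q=2(m_2+1+q)\,h_2(h_2-h_1)\,q,
\end{equation}
where $\Xi=(m_1-2q)h_1+(m_2+2q)h_2+hc$.

In $\xi\ge0$ the coefficient of $q$ on the right of \eqref{qq} is nonnegative. So if $q\le0$ and $\dot q\le0$ at some point of this region, both inequalities persist. This cannot happen, because $q\to+\infty$ at the endpoint. On the axis $\dot q=-ns\sin\theta\cos\theta\le0$. Hence $q>0$ there, and $q$ has no first zero in $\xi>0$. In $\xi\le0$, \eqref{jk} shows that $k$ is decreasing, so $k>\tau$ holds there as well.

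If the arc starts on the axis, then initially $\dot q=0$ and $h_1=0$. By \eqref{qq}, $\dot q\ge0$ along the arc, so $k\sin\theta=(q+\sin^2\theta)/\cos\theta$ is increasing. Since $U_2>0$, \eqref{qsys} gives $h_1>0$.
\end{proof}

\begin{lemma}\label{kmu}
On a quarter arc that starts in $\xi\le0$ we have $k\ge-\mu$ wherever $B\le0$.
\end{lemma}

\begin{proof}
For $g=2$ this follows from Lemma \ref{g2}, since $-\mu<\tan\theta$. Let $g\ge3$, and suppose $k<-\mu$ at a point where $B\le0$. In $\xi\le0$ the function $k+\mu$ is decreasing, and on the axis $B=-k<0$. So we may assume that the point lies in $\xi>0$. Since $J\ge0$ on the axis, \eqref{J} shows that $J>0$ at this point.

Because $k\to\infty$, there is a first later point, before the endpoint, at which $J=0$ or $k=-\mu$. If $J=0$ there, then $s=hck$, and \eqref{J} shows that $B>0$. Thus $Bk\le-\mu B=B'-gN$, and
\[
\dot J=Vshc\,(B'-N-A'-Bk)\ge Vshc\,\bigl((g-1)N-n\bigr)>0,
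\]
which is impossible. If $k=-\mu$ there, then $J\ge0$ gives $jkt^2=nhkt\le n$, while $jk=\mu^2+B'-gN$. By \eqref{jk},
\[
k_\theta\le\mu^2+2n-gN<\mu^2+g^2=(-\mu)',
\]
which is also impossible.
\end{proof}

\section{Proof of the first item of Proposition \ref{prop}}\label{first}

Throughout this section, $\gamma$ is a simple closed geodesic.

\begin{lemma}\label{two}
The curve $\gamma$ crosses the axis exactly twice.
\end{lemma}

\begin{proof}
It crosses at least twice, since $\max\xi>0>\min\xi$. Suppose there are more crossings. The axis cuts $\gamma$ into disjoint arcs. If no two arcs on the same side were nested, the two lowest crossings would be joined on both sides, and $\gamma$ would be disconnected. So we may assume that there are nested arcs in $\xi\ge0$, an outer arc $\gamma_1$ and an inner arc $\gamma_2$.

The compact region $U\subset\{\xi\ge0\}$ between them is bounded by four geodesic segments meeting at angles less than $\pi$. Therefore a shortest path $\sigma$ in $U$ joining the endpoints of $\gamma_2$, for the metric \eqref{metric}, is a geodesic. Either $\sigma=\gamma_2$, or $\sigma$ meets $\partial U$ only at its endpoints. In both cases, compactly supported normal variations of $\sigma$ towards one side stay in $U$.

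On the minimal hypersurface generated by $\sigma$, the function $z$ is positive in the interior, vanishes on the boundary, and satisfies $\Delta z=-nz$. Hence
\[
\int|\nabla z|^2-(|\mathrm{II}|^2+n)z^2=-\int|\mathrm{II}|^2z^2<0 .
\]
The inequality is strict because, where $c\ne0$, the hypersurface has $g\ge2$ distinct principal curvatures along the leaves \cite[Section 2]{LW}. So a smoothing of $(z-\varepsilon)_+$, with $\varepsilon$ small, gives a one-sided variation that shortens $\sigma$. This is a contradiction.
\end{proof}

It follows that $\xi$ has exactly two critical points on $\gamma$. Thus $\gamma$ consists of two graphs $\theta_-(\xi)<\theta_+(\xi)$ over an interval $(\xi_L,\xi_R)$, both solving
\begin{equation}\label{graph}
\theta''=(1+\theta'^2)\bigl(A\theta'-B(\theta)\bigr).
\end{equation}
We write $B_\pm=B(\theta_\pm)$.

\begin{lemma}\label{convex}
The curve $\gamma$ is strictly convex.
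\end{lemma}

\begin{proof}
Call a local maximum of $\theta_-$ or a local minimum of $\theta_+$ a \emph{reflex point}. If there is none, then up to reflections $\gamma$ consists of four quarter arcs, and Lemma \ref{quarter} applies. Suppose that there is one.

By \eqref{graph}, every critical point of $d=\theta_+-\theta_-$ is a strict maximum. So $d'$ changes sign exactly once, from positive to negative. After reflecting in the axis if necessary, we may assume that $d'\le0$ at the largest abscissa $\xi_2$ of a reflex point. After a flip, we may assume that this point is a local maximum of $\theta_-$.

Then $\theta_+'(\xi_2)\le0$ and $\theta_+(\xi_2)>\theta^*$. By the choice of $\xi_2$, we have $\theta_+'<0$ on $(\xi_2,\xi_R)$. Let $\xi_1\le\xi_2$ be the last critical point of $\theta_+$. The graph of $\theta_+$ over $[\xi_1,\xi_R]$ is a flipped quarter arc, so
\[
k_+:=B_+-A\theta_+'>0\qquad\text{on }[\xi_1,\xi_R).
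\]
The function $\theta_-$ decreases from $\theta_2=\theta_-(\xi_2)>\theta^*$ to a local minimum $\theta_3=\theta_-(\xi_3)<\theta^*$, where $\xi_3<\xi_R$. It crosses $\theta^*$ at some $\xi_c\in(\xi_2,\xi_3)$.

\smallskip
\emph{Case 1: $m_1\ge m_2$ or $\xi_2<0$.} On $[\xi_2,\xi_c)$ we have $B_+>B_->0$, and we claim that $k_+\ge\mu(\theta_+)$. If $m_1\ge m_2$, this is clear because $\mu\le0$ on $[\theta^*,\pi/g)$. If $\xi_2<0$, it is Lemma \ref{kmu} for the flipped arc.

By \eqref{graph} and \eqref{Bp}, the functions $\sigma_\pm=-\theta_\pm'/B_\pm$ satisfy $\sigma_\pm'=\mathcal F(\xi,\sigma_\pm,\theta_\pm)$, where
\[
\mathcal F(\xi,\sigma,\theta)=1+A\sigma+gN\sigma^2+\sigma^2B(\theta)\bigl[(1+A\sigma)B(\theta)-\mu(\theta)\bigr].
\]
Take $\sigma=\sigma_+$. Then $1+A\sigma=k_+/B_+>0$, so the bracket is increasing in $\theta$. At $\theta_+$ it equals $k_+-\mu(\theta_+)\ge0$. Therefore $\sigma_+'\ge\mathcal F(\xi,\sigma_+,\theta_-)$. Since $\sigma_+(\xi_2)\ge0=\sigma_-(\xi_2)$, the comparison theorem gives $\sigma_+\ge\sigma_-$ on $[\xi_2,\xi_c)$. But $\sigma_-\to+\infty$ at $\xi_c$, while $\sigma_+$ stays bounded. This is a contradiction.

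\smallskip
\emph{Case 2: $m_1<m_2$ and $\xi_2\ge0$.} Along a solution of \eqref{graph},
\begin{equation}\label{energy}
\bigl(b(\theta)-\tfrac12\log(1+\theta'^2)\bigr)'=-A\theta'^2 .
\end{equation}
Hence $b(\theta_3)\le b(\theta_2)$. Write $\varpi(\theta)=e^u\varpi(\theta^*)$ and $m=m_1+m_2$. Then $e^{-2b/m}$ is a constant multiple of $m_2e^{-2m_1u/m}+m_1e^{2m_2u/m}$. For $u>0$ we have $m_1\sinh(2m_2u/m)\ge m_2\sinh(2m_1u/m)$, so $b$ is no larger at $u$ than at $-u$. Since $b$ is increasing for $u<0$, it follows that $\varpi(\theta_2)\varpi(\theta_3)\le\varpi(\theta^*)^2$. Equivalently, $m_2\varpi(\theta_3)\le m_1\omega(\theta_2)$.

Let $\theta_3<\theta\le\theta_2$ and $\tilde\theta>\theta$. Since $\omega$ is decreasing and $\varpi$ is convex,
\[
\frac{B(\theta)}{\theta-\theta_3}\le m_2\frac{\varpi(\theta)-\varpi(\theta_3)}{\theta-\theta_3}\le m_2\frac{\varpi(\tilde\theta)-\varpi(\theta)}{\tilde\theta-\theta}\le\frac{B(\tilde\theta)-B(\theta)}{\tilde\theta-\theta}.
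\]
With $y_\pm=\theta_\pm-\theta_3$, this gives $B_+/y_+\ge B_-/y_-$ on $[\xi_2,\xi_3)$. The functions $\sigma_\pm=-\theta_\pm'/y_\pm$ satisfy
\[
\sigma_\pm'=\sigma_\pm^2+(1+y_\pm^2\sigma_\pm^2)\,(A\sigma_\pm+B_\pm/y_\pm).
\]
Since $A\sigma_++B_+/y_+=k_+/y_+>0$ and $y_+>y_->0$, the function $\sigma_+$ is a supersolution of the equation for $\sigma_-$. As before, $\sigma_+\ge\sigma_-$. But $\sigma_-\to+\infty$ at $\xi_3$, while $\sigma_+$ stays bounded. This is a contradiction.
\end{proof}

The next proof follows \cite[Lemma 2.6 and Theorem 2.7]{PW}, with weights adapted to the sphere.

\begin{lemma}\label{sym}
The curve $\gamma$ is symmetric about the axis.
\end{lemma}

\begin{proof}
Let $[\theta_0,\theta_1]$ be the range of $\theta$ on $\gamma$. Write the right branch as $\xi=\xi_r(\theta)$ and the left branch as $\xi=-\xi_l(\theta)$. Both $\xi_r$ and $\xi_l$ are concave solutions of
\[
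\xi_\theta=t,\qquad\alpha_\theta=A-Bt,\qquad 0<\alpha<\pi,
\]
and $\xi_r+\xi_l>0$ on $(\theta_0,\theta_1)$. For any quantity $F$, put $[F]=F_r-F_l$. Suppose that $\gamma$ is not symmetric. By uniqueness for \eqref{ode}, $[\xi]\ne0$ at $\theta_0$ and at $\theta_1$. We may assume that $[\xi]>0$ at $\theta_0$.

We first observe:
\begin{equation}\label{angle}
\text{if $\theta_c\le\theta^*$ and $[\xi]>0$ on $[\theta_0,\theta_c)$, then $[\alpha]>0$ on $(\theta_0,\theta_c]$.}
\end{equation}
Indeed, $[\alpha]=0$ at $\theta_0$, and $[\alpha]_\theta=[A]-B[t]\ge[A]$ wherever $[\alpha]\le0$. Also, $[\alpha]$ and $[\xi]$ have no common zero.

We claim that $[\xi]$ has no zero in $[\theta_0,\theta^*]$. Otherwise, let $\theta_c$ be the first one. On $(\theta_0,\theta_c)$ we have $\xi_r>|\xi_l|$ and $t_r<t_l$. At $\theta_c$ we have $\xi_r=\xi_l>0$ and $t_r<t_l$.

Suppose first that $t_r+t_l\ge0$ at $\theta_c$. By concavity, $t_r+t_l>0$ on $(\theta_0,\theta_c)$. The function $E=\log(s\sech^n\xi)$ satisfies $E_\theta=-Bt^2$, so $[E]$ is strictly decreasing on $(\theta_0,\theta_c)$. It tends to $0$ at $\theta_0$, because $s^2\sim2|B(\theta_0)|(\theta-\theta_0)$ on both branches. But $s_r\ge s_l$ at $\theta_c$, so $[E]\ge0$ there, a contradiction.

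Hence $t_r+t_l<0$ at $\theta_c$, and so $s_r<s_l$ there. Put
\[
P=Vc,\qquad Q=Vhs,\qquad T=NQ-BP .
\]
From \eqref{ode} and the definition of $S$ in \eqref{Bineq},
\begin{equation}\label{PT}
P_\theta=-nQ-NhtP,\qquad (e^{b/N}T)_\theta=-e^{b/N}SP .
\end{equation}
Both $[P]$ and $[T]$ vanish at $\theta_0$. On $(\theta_0,\theta_c]$ we have $V_r\le V_l$ and $c_r<c_l$. Hence $[P]<0$ wherever $c_l\ge0$, in particular just after $\theta_0$. Also $[P]<0$ at $\theta_c$.

Suppose that $[P]$ has a first zero in $(\theta_0,\theta_c)$. There $t_r<t_l<0$, so $P<0$ and $[ht]<0$. Moreover $N[Q]=[T]>0$ by \eqref{PT}. Thus
\[
[P]_\theta=-n[Q]-NP[ht]<0,
\]
which is impossible at a first zero. So $[P]<0$ on $(\theta_0,\theta_c]$, and \eqref{PT} gives $[T]>0$ at $\theta_c$. On the other hand, at $\theta_c$,
\[
[T]=V\bigl(Nh[s]-B[c]\bigr)<0 .
\]
This contradiction proves the claim.

Applied to the flipped curve, the claim shows that $[\xi]$ has no zero in $[\theta^*,\theta_1]$ either. So $[\xi]>0$ throughout. Now \eqref{angle} gives $[\alpha]>0$ at $\theta^*$, while \eqref{angle} for the flipped curve gives $[\alpha]<0$ at $\theta^*$. This is absurd.
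\end{proof}

\begin{lemma}
If $m_1=m_2$, the rightmost point of $\gamma$ lies on $\theta=\theta^*$.
\end{lemma}

\begin{proof}
The lower right quarter of $\gamma$ and the flip of its upper right quarter are quarter arcs of the same system, starting on the axis. Write them as graphs $\theta_1,\theta_2$ over $[0,\xi_R]$, with tangent angles $\alpha_1,\alpha_2$. Then $\theta_1(\xi_R)+\theta_2(\xi_R)=2\theta^*$. Suppose that the labels can be chosen so that $\theta_1(\xi_R)>\theta_2(\xi_R)$.

We have $\alpha_i'=A\tan\alpha_i-B(\theta_i)$. So wherever $\theta_1>\theta_2$ and $\alpha_1\le\alpha_2$, the difference $\alpha_1-\alpha_2$ is strictly decreasing. This difference vanishes at $\xi_R$. Hence it is positive on $[\xi,\xi_R)$ whenever $\theta_1>\theta_2$ on that interval. It also vanishes at $0$, so $\theta_1-\theta_2$ has a last zero $\xi_c$, and $\alpha_1>\alpha_2$ on $(\xi_c,\xi_R)$.

By \eqref{energy}, the function
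\[
b(\theta_1)-b(\theta_2)+\log\frac{\cos\alpha_1}{\cos\alpha_2}
\]
is strictly decreasing on $(\xi_c,\xi_R)$, and it is nonpositive at $\xi_c$. But it tends to $0$ at $\xi_R$, because $b$ is even about $\theta^*$ and both arcs end with curvature $A(\xi_R)$. This is a contradiction.
\end{proof}

This completes the proof of Proposition \ref{prop}(i).

\section{Proof of the second item of Proposition \ref{prop}}\label{second}

\begin{lemma}\label{Jpos}
On a quarter arc that starts on the axis, $J>0$ at every point other than the initial one at which $B\le0$.
\end{lemma}

\begin{proof}
Initially $J=0$. For $g\ge3$ the assertion follows from \eqref{J}. For $g=2$ we have $B'-2N=-\mu B$, and \eqref{J} can be rewritten as
\[
\dot J+hc\,J=VB\,h_1h_2 .
\]
After the initial point $h_2<0$, and $h_1>0$ by Lemma \ref{g2}. So the right side is positive while $B<0$.
\end{proof}

At the endpoint $J=V(1-n\tanh^2\xi_e)$, so Lemma \ref{Jpos} proves Proposition \ref{prop}(ii). We record a consequence for the next section.

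\begin{lemma}\label{sZ}
On an admissible arc, $s\ge\sqrt N\sinh\xi$. In particular, $|B(\delta)|\ge\sqrt N$.
\end{lemma}

\begin{proof}
Where $B>0$ we have $h\kappa\le nh^2s\le s$. Together with Lemma \ref{Jpos}, this gives $J\ge0$ on the whole arc. Hence
\[
\Bigl(\frac s{\sinh\xi}\Bigr)^{\textstyle\cdot}=-\frac{c\cosh\xi}{V\sinh^2\xi}\,J\le0 .
\]
The quotient $s/\sinh\xi$ starts at $|B(\delta)|$ and ends at $1/\sinh\xi_e\ge\sqrt N$.
\end{proof}

\section{Proof of the third item of Proposition \ref{prop}}\label{third}

Fix an admissible arc, and put
\[
a=\sqrt{n+2},\qquad\lambda=a\sinh\xi\,\tan\alpha .
\]
Along the arc, $\lambda$ increases from $0$ to $\infty$. The key estimate is the following lower bound for the curvature.

\begin{lemma}\label{key}
Wherever $\lambda<1$, we have
\begin{equation}\label{target}
B'\le2k\,(k+2j+a).
\end{equation}
\end{lemma}

There are three cases: $g=2$; $g\ge3$ with $m_1=m_2$; and $g=4$ with $m_1\ne m_2$.

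\begin{proof}[Proof for $g=2$]
Let $y=\sqrt{m_1}/\sin\theta\ge\cot\theta$ and $\varphi=(1+\sqrt5)/2$. We have
\[
y^2=N-B\cot\theta,\qquad B'=2y^2+B(\cot\theta+\tan\theta).
\]
At the initial point $k=|B|\ge\sqrt N$, so $y^2\le k^2+ky$, that is, $y\le\varphi k$. By Lemma \ref{g2}, the inequalities $y\le\varphi k$ and $\tan\theta<k$ hold along the whole arc.

If $B\ge0$, then
\[
B'\le2\varphi^2k^2+(\varphi+1)kB\le6k^2+4kB=2k(k+2j).
\]
If $B\le0$, then $|B|\le k$ and
\[
N\le y^2\le N+ky,\qquad B'\le y^2+N .
\]
So $\rho=\sqrt N/k\le\varphi$. For $\rho\le1$ we get $B'\le(2\rho^2+\varphi)k^2\le(2+2\rho)k^2$. For $1\le\rho\le\varphi$ we get $B'\le(\varphi^2+\rho^2)k^2\le(2+2\rho)k^2$, because $(\rho-1)^2\le(\varphi-1)^2=3-\varphi^2$. Since $\rho k=\sqrt N<a$, \eqref{target} follows.
\end{proof}

For $g\ge3$ it is better to use
\[
\hj=Nh\tan\alpha\le j,\qquad \hk=\hj-B\le k,\qquad\epsilon=1/N .
\]
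From \eqref{ode},
\[
\hj_\theta=N+\epsilon\hj^2+\hj\hk/s^2,\qquad\hk_\theta=\hj_\theta-B'.
\]
At a zero of $\hk$ we would have $\hk_\theta=-S<0$. Since $\hk\to+\infty$ at the endpoint, $\hk>0$ throughout. Lemma \ref{sZ} gives $\hj c\le\sqrt Ns^2$. Hence $\hj/s^2=\hj+\hj c^2/s^2\le\hj+\sqrt Nc$, and
\begin{equation}\label{jhat}
\hj_\theta\le N+\epsilon\hj^2+\hk(\hj+\sqrt Nc),\qquad 1-c\ge\frac{\hj}{\hj+2\sqrt N}.
\end{equation}

\begin{proof}[Proof for $g\ge3$ and $m_1=m_2$]
Here $B\le0$ on the whole arc. So $\hj\le\hk$ and $gN\le B'\le gN+\hk^2$. By \eqref{jhat},
\[
\hk_\theta\le(1+\epsilon)\hk^2+\sqrt N\hk-(g-1)N .
\]
Since $\hk\to\infty$, we must have $\hk\ge k_0\sqrt N$, where $k_0$ is the positive root of $(1+\epsilon)k_0^2+k_0=g-1$.

As $3\le g\le6$, the root lies in $[1/(1+\epsilon),2]$. The inequality $(1+2\epsilon)x\ge\epsilon x^2+1$ holds at both ends of this interval, hence at $x=k_0$. It gives $k_0^2+2(1+\epsilon)k_0\ge g$. Since $a\ge(1+\epsilon)\sqrt N$, we conclude that $gN\le\hk^2+2a\hk$. Thus $B'\le2\hk(\hk+a)$.
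\end{proof}

\begin{proof}[Proof for $g=4$ and $m_1\ne m_2$]
Here $\epsilon\le1/6$. In this proof only, we multiply $\theta$ by $\sqrt N$, divide $\hj,\hk,B,\mu$ by $\sqrt N$, and drop the hats. Then $j=k+B\ge0$, and \eqref{jhat} and \eqref{Bp} give
\begin{gather*}
j_\theta\le1+\epsilon j^2+k(j+c),\qquad 1-c\ge\frac j{j+2},\\
B'=4-\mu B\ge2+\mu^2+8\epsilon,\qquad\mu'=-\mu^2-16\epsilon .
\end{gather*}
Write $x_\pm=\max(\pm x,0)$, and define
\[
W=B'-2-2\epsilon B_+^2,\qquad G=2k(k+j+1)-2-W .
\]
Then $W$ is a positive $C^1$ function of $\theta$, and $W'=-2\mu W-16\epsilon B_-$.

It suffices to prove that $G\ge0$. Indeed, $\lambda<1$ implies $j<1$, and then $G\ge0$ implies $k\ge\sqrt2-1$. So $2\epsilon B_+^2\le j^2/3\le2kj$, and $B'\le2k(k+2j+1)$. This implies \eqref{target}.

Since $G\to+\infty$ at the endpoint, it is enough to show that $G_\theta<0$ at every zero of $G$. At such a point
\begin{equation}\label{W}
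W=2k(k+j+1)-2=4k^2+2k(1+B)-2 .
\end{equation}
Insert the bound for $j_\theta$ into $G_\theta=(6k+2j+2)j_\theta-(4k+2j+2)B'-W'$ and use \eqref{W}. We obtain
\[
-kG_\theta\ge\mathcal A+\mathcal B-16\epsilon kB_-,
\]
where
\begin{align*}
\mathcal A&=4k^4-2k^2+W\bigl(k^2+\tfrac12W+1-2k\mu\bigr),\\
\mathcal B&=(4k^2+W+2)\bigl(k(1-c)-\epsilon j^2\bigr)+2\epsilon B_+^2\,(2k^2+W+2).
\end{align*}

\smallskip
\emph{Case 1: $B\le0$.} Put $\beta=|B|=k-j$. Then $W-2=\mu\beta$ and $\mu^2\le W-8\epsilon$.

We first note that $j<1$. Otherwise $k\ge1$ and $W\ge\max(4,2k^2)$, so
\[
\sqrt2k-1\le\sqrt W-2/\sqrt W\le\beta\le k-1,
\]
which is absurd. Hence $\epsilon j^2\le kj/6\le k(1-c)$, and $\mathcal B\ge0$.

If $\mu\le0$, then $W\le2$, so $\beta\le k\le1$ by \eqref{W}. Then $2-W\le\sqrt W$, that is, $W\ge1$. Thus
\[
-kG_\theta\ge4k^4-\tfrac{11}3k^2+\tfrac32>0 .
\]

If $\mu\ge0$, then $W\ge2$, so $2k^2>1$ by \eqref{W}. Using $2k\mu\le2k^2+\frac12W-4\epsilon$ and \eqref{W}, we get
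\begin{align*}
-kG_\theta&\ge4k^2-2+2k(1-k^2)(1-\beta)+\epsilon(4W-16k\beta)\\
&\ge\tfrac13(4k^2-2)+2k(1-k^2)(1-\beta).
\end{align*}
Since $\beta\le k$, this is positive except possibly when $\beta<1<k$. In that case $W-2\le\beta\sqrt W$ gives $W\le4$, and so $W-2\le2\beta$. By \eqref{W}, this means that
\[
2(k^2-1)+(k+1)(1-\beta)\le1 .
\]
Hence $2k(k^2-1)(1-\beta)\le\frac14<\frac13(4k^2-2)$, and again $G_\theta<0$.

\smallskip
\emph{Case 2: $B\ge0$.} Now \eqref{Bp} gives
\[
W=\frac{m_1m_2}{m_1+m_2}(\mu^2+16\epsilon)\ge8\epsilon,\qquad 2=W+\mu B+2\epsilon B^2 .
\]
The condition $B\ge0$ implies $m_1\mu_+^2\le4\epsilon m_2$, and hence $\mu_+^2\le W$. Since $W+2\ge4k^2$,
\[
\mathcal B\ge(4k^2+W+2)\Bigl[k(1-c)-\epsilon\bigl(j^2-\tfrac32B^2\bigr)\Bigr].
\]
Moreover,
\[
j^2-\tfrac32B^2\le\min\bigl(3k^2,\tfrac32kj\bigr),\qquad 6k(1-c)\ge\min\bigl(3k,\tfrac32kj\bigr).
\]

If $k>1$, then $W>4k^2$ by \eqref{W}, so $\mu<0$. Also $\mathcal B\ge-\frac12k^2(4k^2+W+2)$. Therefore $\mathcal A+\mathcal B\ge2k^4-3k^2+W>0$.

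If $k\le1$, then $\mathcal B\ge0$. We claim that $W\ge2k^2$. Otherwise \eqref{W} gives $k^2+kB<1$, while $\mu<\sqrt2k$ and $2\epsilon<k^2/2$. It follows that
\[
2=W+\mu B+2\epsilon B^2<2k^2+\sqrt2\,kB+\tfrac12k^2B^2\le2k^2+2kB<2,
\]
which is absurd. Finally, $2k\mu\le2k^2+\frac12W$ gives
\[
\mathcal A\ge4k^4-2k^2+(1-k^2)W\ge2k^4>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(iii)]
Parametrize the quarter arcs by $\alpha\in[0,\pi/2]$, so that $\xi_\alpha=c/\kappa$ and $\theta_\alpha=s/\kappa$. Let $X=\partial_\delta\xi$ and $Y=\partial_\delta\theta$, taken at fixed $\alpha$. Then $X(0)=0$, $Y(0)=1$, and
\begin{equation}\label{XY}
X_\alpha=\frac c{\kappa^2}\,(B'cY-A'sX),\qquad Y_\alpha=\frac s{\kappa^2}\,(B'cY-A'sX).
\end{equation}
We must show that $X$ and $Y$ are positive at $\pi/2$. By the first equation, $X>0$ on $(0,\alpha']$ whenever $Y>0$ on $[0,\alpha')$. So it suffices to show that $Y$ has no zero. Suppose that $\alpha_*\le\pi/2$ is its first zero.

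On $(0,\alpha_*)$, put
\[
\nu=\frac XY\tan\alpha,\qquad\eta=1+k\sinh\xi\cosh\xi\,\tan\alpha-\nu .
\]
By \eqref{XY},
\[
\nu_\theta=\frac{(B'-A'\nu)(1-\nu)}k+\frac{k\nu}{s^2}.
\]
Together with \eqref{jk} and $A'\sinh\xi\cosh\xi=A$, this gives
\begin{equation}\label{eta}
\eta_\theta=\mathcal R(\eta):=kt^2(\lambda^2-1)+\eta\Bigl(\frac k{s^2}+2j-\frac{B'-A'+A'\eta}k\Bigr).
\end{equation}

Where $\lambda<1$, we compare $\eta$ with the barrier $\eta_0=c^2(1-\lambda)^2$. Using $(c^2)_\theta=-2kc^2$ and $\lambda_\theta=a\cosh\xi+\lambda k/s^2$, we find
\[
\frac{\mathcal R(\eta_0)-(\eta_0)_\theta}{\eta_0}=2k+2j+\frac{2a\cosh\xi}{1-\lambda}-\frac{B'-A'(1-\eta_0)}k .
\]
Now
\[
\frac{a\cosh\xi}{1-\lambda}\ge a+a\lambda\cosh\xi\ge a+j .
\]
So the right side of the previous identity is nonnegative by Lemma \ref{key}. Since $(\log s)_\theta=k/s^2-k$, the function $\zeta=(\eta-\eta_0)/s$ therefore satisfies
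\[
\zeta_\theta\ge\Bigl(k+2j-\frac{B'-A'+A'(\eta+\eta_0)}k\Bigr)\zeta .
\]
The coefficient is bounded near $\alpha=0$. Both $\eta$ and $\eta_0$ are $1+O(\alpha^2)$, so $\zeta\to0$ as $\alpha\to0$. By Gronwall's inequality, $\eta\ge\eta_0\ge0$ as long as $\lambda\le1$ and $\alpha<\alpha_*$.

Finally, consider
\[
\mathcal W=\frac{e^b}s\Bigl[(c^2+s\kappa\sinh\xi\cosh\xi)\,Y-scX\Bigr],
\]
which is smooth on $(0,\pi/2]$. On $(0,\alpha_*)$ it equals $e^bc^2Y\eta/s$, and \eqref{XY} and \eqref{eta} give
\[
\mathcal W_\alpha=e^b\,c\,t^2(\lambda^2-1)\,Y .
\]
At $\alpha_*$ we have $\mathcal W=-e^bcX$. If $\lambda(\alpha_*)\le1$, then $\alpha_*<\pi/2$ and this value is negative, contradicting $\eta\ge0$. Otherwise $\mathcal W\ge0$ at the point where $\lambda=1$, and $\mathcal W$ increases strictly from there to $\alpha_*$. Then $\mathcal W(\alpha_*)>0$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}
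\bibitem{Ab} U. Abresch, \emph{Isoparametric hypersurfaces with four or six distinct principal curvatures}, Math. Ann. 264 (1983), 283--302.
\bibitem{Al} F. J. Almgren, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. 84 (1966), 277--292.
\bibitem{Br} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.
\bibitem{CS} A. Carlotto and M. B. Schulz, \emph{Minimal hypertori in the four-dimensional round sphere}, Ars Inven. Anal. (2023), Paper No. 8.
\bibitem{CLW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Minimal embedded hyperspheres with $\mathrm O(p)\times\mathrm O(q)$ symmetry}, arXiv:2612.13567.
\bibitem{Du} X. Duan, \emph{Uniqueness of the embedded self-shrinking torus of revolution in $\mathbb R^3$}, arXiv:2612.01802.
\bibitem{FT1} B. Firester and R. Tsiamis, \emph{New minimal surfaces in the sphere from capillary minimal cones}, arXiv:2602.20124.
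\bibitem{FT2} B. Firester and R. Tsiamis, \emph{Topology of minimal surfaces in the sphere from capillarity}, arXiv:2604.04928.
\bibitem{Hs} W.-Y. Hsiang, \emph{Minimal cones and the spherical Bernstein problem, I}, Ann. of Math. 118 (1983), 61--73.
\bibitem{LW} J. Lai and G. Wei, \emph{Minimal hypersurfaces in spheres generated by isoparametric foliations}, arXiv:2603.03676.
\bibitem{LiW} H. Li and G. Wei, \emph{Compact embedded rotation hypersurfaces of $S^{n+1}$}, Bull. Braz. Math. Soc. 38 (2007), 81--99.
\bibitem{Mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. 251 (1980), 57--71, and 256 (1981), 215--232.
\bibitem{Ot} T. Otsuki, \emph{Minimal hypersurfaces in a Riemannian manifold of constant curvature}, Amer. J. Math. 92 (1970), 145--173; \emph{On integral inequalities related with a certain nonlinear differential equation}, Proc. Japan Acad. 48 (1972), 9--12.
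\bibitem{Pe} P. Peng, \emph{On the uniqueness of Angenent's torus among reflection-symmetric self-shrinkers of revolution}, arXiv:2612.06287.
\bibitem{PW} O. Perdomo and G. Wei, \emph{Kleene--M\o ller's conjecture on compact embedded rotational self-shrinker}, arXiv:2612.03285.
\bibitem{Ro} A. Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. 44 (1995), 841--849.
\bibitem{Zh} Y. Zhang, \emph{A generalized Lai--Wei construction and new families of area-minimizing hypercones}, arXiv:2611.05149.
\end{thebibliography}

\noindent\footnotesize{In the first line of the proof of Lemma \ref{key} for $g=2$, the inequality is $y\ge\cot\theta$.}

\end{document}
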